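# Hierarchical crack patterns: Asymptotically optimal identification of crack generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crack generations usually have to be inferred from an image of a fragment of the pattern. The most stable method proposed so far removes the leaves of the child→parent graph. It requires a strictly hierarchical network, and its accuracy is known only from simulations. We give a method that admits loops and stars, certifies exactly those cracks whose generation the image determines, and labels the others by learning from virtual boundaries drawn inside the same image. For every stationary network in which cracks and their families of descendants have finite mean size, we prove that the misclassified fraction in a $w\times w$ window is $\kappa_*/w+o(1/w)$. No classifier has a smaller constant, even one that knows the statistics of the network. Leaf removal is not optimal. In patterns formed by alternating divisions its error is of order $1/w$, whereas ours is $o(1/w)$. In the Mondrian tessellation $\kappa_*$ is positive and strictly below the constant of leaf removal.

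## I. INTRODUCTION

Drying films and glazes often crack in stages. Each new crack divides a domain left by earlier cracks and ends on them at T-junctions [1]. Such hierarchical patterns serve as templates for transparent electrodes [2]. A micrograph covers a small part of a template, so a useful classification of cracks should depend as little as possible on the size and position of the image [3].

Bohn et al. [1] number the cracks starting from the primary ones, which a fragment need not show. Perna et al. [4] rank edges by the number of changes of direction from a chosen root. This accommodates loops and stars, but the result depends on the root. Kumar and Kulkarni [5] use widths or junction angles, and parts of one crack may then receive different orders.

Tarasevich, Burmistrov, and Eserkepov [6] start from the youngest cracks instead. They build the child→parent graph and remove its leaves round by round, as in Kahn's topological sorting [7]. In their simulations, about 70% of the cracks in a window of three mean edge lengths kept the label they had in the entire network, against about 10% for the method of Ref. [1]. To our knowledge, this is the most stable classification available. However, its treatment of loops and stars is only outlined, and it does not mark which labels are reliable. It also treats the unseen part of the pattern as if it contained no descendants, and it was not known whether a more accurate method exists.

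In spatial statistics, objects near the boundary are commonly discarded [8], or the pattern is extrapolated using a model [9]. For stationary time series, there are predictors that approach the least possible error without any model [10,11]. We carry the latter idea over to image boundaries. We borrow the multiplicative weights of Cesa-Bianchi, Mansour, and Stoltz [12] and the standard device of averaging over the length of the past.

The aim of this work is a classification that attains, to leading order in the window size, the best possible value of the score used in Ref. [6]. Section II gives the definitions and the algorithm. Section III proves optimality and shows that leaf removal falls short of it in two standard models. Section IV states the conclusions and limitations. All results are analytical.

## II. METHODS

### A. Preliminaries

A *network* is a locally finite plane graph with straight edges, so curved cracks are polygonal. At each vertex we join the straightest pair of edges, provided that this pair is unique and its angle is at least $150^\circ$, the threshold of Ref. [6]. Maximal chains of joined edges are *cracks*.

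The cracks are the vertices of a directed graph. If a crack passes through a junction, it receives an arc from every crack that ends there. If none passes through, the cracks ending there form a *star* and are linked by a directed cycle. Strongly connected components are called *classes*, so each loop or star lies within one class. A network is *strictly hierarchical* if the graph has no directed cycle.

The *level* of a vertex is the largest number of arcs between different classes on a directed walk ending at that vertex. The *generation* $g(c)$ of a crack $c$ is its level in the entire network. In a strictly hierarchical network, this is the label produced by the algorithm of Ref. [6]. (That label is described there as a shortest distance to the leaves, but leaf removal computes the longest one.)

The *family* $F(c)$ is the union of $c$ and all cracks from which $c$ can be reached. It is connected, and we assume that it is bounded. Let $d(c)$ be the longer side of its axis-parallel bounding box, and let $|c|$ be the length of $c$.

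The network is viewed in a square $W$ of side $w$ or in a half-plane $H$. The boundary of the view is the *frame*. We assume that the frame contains no vertex and that no crack passes through a corner, as is almost surely true for the random networks below.

A *piece* is a connected component of the visible part of a crack. It is *cut* if it meets the frame. The pieces and the visible junctions define the *visible graph* by the same rules as above. The level of a piece $p$ in this graph is $h(p)$, and *leaf removal* is the classifier that outputs $h$. A piece is *exposed* if it is cut or can be reached from a cut piece. Otherwise it is *certified*. By $g(p)$ and $d(p)$ we mean the values for the crack containing $p$.

In a half-plane, the *anchor* $x$ of a piece is the smallest coordinate of its points along the frame. Its *box* is the visible rectangle with base $[x-R,x+R]$ on the frame and depth $R$. A *descriptor* $\sigma$ is a function, with $S$ possible values, of the network and the piece inside the box, in coordinates centered at the anchor.

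### B. Algorithm

Choose a descriptor and positive integers $K$ and $R\le w/10$. Each side of $W$ carries a coordinate in $[0,w]$. Put

$$
\ell=\lfloor w\rfloor-6R,\quad I=[3R,\,3R+\ell),\quad M=\lfloor w/(2R)\rfloor-1,\quad \theta=M^{-1/2}.
$$

1. Build the visible graph, contract its classes [13], and remove leaves [7] to obtain $h$.
2. In the same sweep, pass the mark "exposed" and the bounding boxes from children to parents. Output $h$ for every certified piece.
3. For each side of $W$ and $j=1,\dots,M$, draw a *virtual frame* parallel to that side at depth $2Rj$, and hide everything on its outer side. Let $N_j(\sigma,n)$ count the pieces exposed by this frame that have anchor in $I$, $d<R$, descriptor $\sigma$, and generation $n$. Their families lie inside $W$, so step 2 has already found their $g$ and $d$ (Theorem 1).
4. For each side, draw $J$ uniformly from $\{0,\dots,M-1\}$ and form the probability distributions
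$$
P_J(n\mid\sigma)\propto\prod_{j=1}^{J}\Big[1+\frac{\theta}{\ell}N_j(\sigma,n)\Big],\qquad n=0,\dots,K-1. \tag{1}
$$
5. Assign each exposed piece of $W$ to its nearest side. If its anchor lies in $I$, draw its label from $P_J(\cdot\mid\sigma)$. Otherwise output $h$. Flag these labels as estimates.

Steps 1 and 2 take linear time. The following *universal choice* of parameters requires no knowledge of the pattern. Enumerate the closed dyadic squares of the half-plane, with the anchor as origin. Let $\sigma_t$ record which of the first $t$ squares meet the network and which meet the piece, so that $S=4^t$. Take $R=\lfloor w^{1/3}\rfloor$. Take the largest $t$ for which these squares fit in the box and $4^t\le w^{1/4}$, and put $K=t+1$.

### C. Accuracy as a function of image size

Let the network be random and stationary, that is, its law is invariant under translations. Neither ergodicity nor mixing is assumed. Let $\gamma\in(0,\infty)$ be the number of cracks per unit area and $\langle\cdot\rangle$ the average per crack. We assume

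$$
\langle m\rangle<\infty,\qquad m=d(c)+|c|. \tag{2}
$$

As in Ref. [6], the score $q$ is the fraction of pieces whose label equals their generation in the entire network. We take it as a ratio of means:

$$
1-q(w)=\frac{\mathbb E(\text{number of wrongly labeled pieces})}{\mathbb E(\text{number of pieces})}.
$$

For each of the four orientations of $H$, let $\nu(A)$ be the mean number, per unit length of frame, of exposed pieces with property $A$. Properties refer to the entire network as seen from the anchor.

The total mass $|\nu|$ is at most $\gamma\langle m\rangle$. Indeed, a crack has exposed pieces only for frame positions in an interval of length at most $d$. It has at most one more piece than crossings with the frame, and the number of crossings integrates to at most $|c|$.

A *rule* $\varphi$ is a measurable integer-valued function of the piece and of the network in $H$, both seen from the anchor. With sums over the four orientations, define

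$$
\kappa_*=\frac1\gamma\sum\inf_\varphi\nu(\varphi\ne g),\qquad
\kappa_0=\frac1\gamma\sum\nu(h\ne g),\qquad
\kappa_{\rm e}=\frac1\gamma\sum|\nu|. \tag{3}
$$

Clearly $\kappa_*\le\kappa_0\le\kappa_{\rm e}<\infty$.

If a pattern forms by successive division of domains, $F(c)$ lies in the domain that $c$ divided. This remains true when a division inserts a star or a loop that ends on the older cracks at T-junctions. Condition (2) then holds whenever crack lengths and the diameters of these domains have finite means per crack.

An example is any stationary planar STIT tessellation [14]. At time $s\le1$, its cell density is proportional to $s^2$ and its typical cell is a Poisson polygon scaled by $1/s$ [15]. The diameter of that polygon has a finite second moment, and a cell is cut at a rate at most proportional to its diameter. Hence $\gamma\langle m\rangle\le{\rm const}\int_0^1s^2s^{-2}\,ds<\infty$.

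## III. RESULTS

### A. What the image determines

**Theorem 1.**

(a) A piece of a crack $c$ is certified if and only if $F(c)$ does not meet the frame. In that case $h=g$, so a certified label is the same in every window that certifies it.

(b) If $p$ is exposed in $W$, then for every $n\ge h(p)$ there is a network with the same image in which $g(p)=n$. If the entire network is strictly hierarchical, no smaller value is possible.

The sufficiency of seeing all descendants was noted in Ref. [6] for acyclic networks. Part (b) shows that no further crack can be certified without assumptions about the hidden pattern.

*Proof.* (a) An uncut piece is an entire crack, and all arcs entering it are visible. If $p$ is certified, induction along reversed arcs shows that every crack of its family is uncut. The family therefore avoids the frame and spans the same subgraph in both graphs. This subgraph contains all walks ending at $p$ and the classes of their vertices, so $h=g$. Conversely, if a cut piece reaches $p$, its crack belongs to the family, which therefore meets the frame.

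(b) Prolong every cut end slightly beyond the frame and leave it free. The graph of the resulting network is the visible graph. Choose a cut piece $p'$ that reaches $p$, allowing $p'=p$. Let $\lambda\le h(p)$ be the largest number of arcs between classes on a walk from $p'$ to $p$.

Outside $W$, add $n-\lambda$ short cracks. The first ends at a right angle on the prolongation of $p'$, and each of the others ends at a right angle on its predecessor. The level of $p$ becomes $\max\{h(p),(n-\lambda)+\lambda\}=n$.

Finally, in a strictly hierarchical network every visible walk gives a path of the same length in the entire graph. Hence $g\ge h$. ∎

### B. Optimal accuracy

**Theorem 2.** Let a stationary network satisfy (2). Loops and stars are allowed. As $w\to\infty$:

(a) Every classifier that uses the image in $W$ satisfies $\liminf w[1-q(w)]\ge\kappa_*$. This includes randomized classifiers and those that know the law of the network.

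(b) The algorithm of Sec. II B with the universal choice satisfies $w[1-q(w)]\to\kappa_*$.

(c) Leaf removal satisfies $w[1-q(w)]\to\kappa_0$, and the exposed fraction of pieces is $\kappa_{\rm e}/w+o(1/w)$.

Each side of $W$ bounds a half-plane containing $W$. Call an exposed piece of this half-plane *regular* if its anchor lies in $I$ and $d<R$. The visible part of its family lies in its box, which is contained in $W$ and is at least $2R$ away from the other sides. It is therefore an exposed piece of $W$, assigned to the side in question. Its $h$ and $\sigma$ are the same in $W$ as in the half-plane.

**Lemma 1.** The mean number of pieces in $W$ is $\gamma w^2+O(w)$. The mean number of exposed pieces that are not regular for any side is at most

$$
\Delta=4w\gamma\langle m\,\mathbf 1_{d\ge R}\rangle+112\,\gamma\langle m\rangle R. \tag{4}
$$

*Proof.* Fix a reference point on each crack. By Campbell's formula [16], mean counts equal $\gamma$ times crack averages of integrals over translations.

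The number of crossings of $c$ with a segment of length $\lambda$ integrates to at most $\lambda|c|$. Thus the mean number of cut pieces is at most $4w\gamma\langle|c|\rangle$. On average $\gamma w^2$ reference points lie in $W$, and each belongs to an uncut or a cut piece. This proves the first claim.

An uncut exposed crack has its reference point in $W$ within distance $d$ of the frame, a region of area at most $4wd$. Together with the crossings, pieces with $d\ge R$ thus contribute at most the first term of (4).

Now let $d<R$. If the family meets a side more than $5R$ from both corners, the piece is regular. Otherwise the family meets the frame only on eight corner segments of length $\lambda=5R$. The reference point of a crack whose family meets such a segment lies in a region of area $2d(\lambda+2d)$. Each segment therefore accounts for at most

$$
\gamma\big\langle\lambda|c|+2d(\lambda+2d)\mathbf 1_{d<R}\big\rangle\le14\gamma\langle m\rangle R
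$$

pieces. ∎

For a given side, let $Z$ be the number of exposed pieces of the half-plane anchored in a unit interval, and put

$$
\delta(\theta)=\mathbb E\big[Z-\theta^{-1}\ln(1+\theta Z)\big].
$$

Since $\mathbb EZ=|\nu|<\infty$, dominated convergence gives $\delta(\theta)\to0$ as $\theta\to0$.

**Lemma 2.** For any descriptor and any table $f$ that assigns a label in $\{0,\dots,K-1\}$ to each of its values, the mean number of errors of the algorithm on the regular pieces of one side is at most

$$
\ell\Big[\nu\big(d<R,\ f(\sigma)\ne g\big)+\delta(\theta)+\frac{S\ln K}{\sqrt M}\Big]. \tag{5}
$$

*Proof.* Define $N_j$ for all integers $j$ from the entire network. This sequence is stationary, and $N_0$ counts the regular pieces at the true frame. The mean number of correctly labeled regular pieces is

$$
G=\frac1M\sum_{J=0}^{M-1}\mathbb E\sum_{\sigma,n}P_J(n\mid\sigma)\,N_0(\sigma,n).
$$

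Put $B_i=N_{-i}$ and $\eta=\theta/\ell$. Let $Q_J$ be the distribution (1) built from $B_0,\dots,B_{J-1}$. Shifting all indices in the $J$th term by $-J$ gives

$$
MG=\mathbb E\sum_{J=0}^{M-1}\sum_{\sigma,n}Q_J(n\mid\sigma)\,B_J(\sigma,n).
$$

Fix $\sigma$. Following Ref. [12], consider $V_J=\sum_n\prod_{i<J}[1+\eta B_i(\sigma,n)]$. Then $V_0=K$ and

$$
\ln\frac{V_{J+1}}{V_J}=\ln\Big[1+\eta\sum_nQ_J(n\mid\sigma)B_J(\sigma,n)\Big]\le\eta\sum_nQ_J(n\mid\sigma)B_J(\sigma,n).
$$

Sum over $J$, and bound $V_M$ from below by its term $n=f(\sigma)$. Then sum over $\sigma$, using $\sum\ln(1+z_\sigma)\ge\ln(1+\sum z_\sigma)$ for $z_\sigma\ge0$. Taking expectations, we obtain

$$
\eta MG\ge M\,\mathbb E\ln(1+\eta A)-S\ln K,\qquad A=\sum_\sigma N_0(\sigma,f(\sigma)).
$$

Split $I$ into $\ell$ unit intervals and write $A=A_1+\dots+A_\ell$ accordingly. The $A_i$ have a common law. By concavity,

$$
\mathbb E\ln(1+\eta A)\ge\mathbb E\ln(1+\theta A_1).
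$$

The function $z-\theta^{-1}\ln(1+\theta z)$ increases for $z\ge0$, and $A_1$ is at most the value of $Z$ on its interval. Hence

$$
\frac G\ell\ge\mathbb EA_1-\delta(\theta)-\frac{S\ln K}{\theta M}.
$$

Here $\mathbb EA_1=\nu(d<R,\ f(\sigma)=g)$ and $\theta M=\sqrt M$. Subtracting $G$ from the mean number $\ell\,\nu(d<R)$ of regular pieces gives (5). ∎

Certified pieces are never wrong. Thus the sum of (5) over the four sides, plus $\Delta$, bounds the total error at finite $w$ for any descriptor.

*Proof of Theorem 2.* Take $R=\lfloor w^{1/3}\rfloor$. Then $\Delta=o(w)$, $\ell/w\to1$, and $\nu(d\ge R)\to0$. By Lemma 1, it suffices to count errors on regular pieces and divide by $\gamma w^2$.

(a) Condition on any auxiliary randomness of the classifier. For $x\in I$, define a rule $\varphi_x$ as follows. Place the anchor at $x$, crop the half-plane to $W$, run the classifier, and read off the label of the piece. If the piece is not contained in $W$, output 0. By Campbell's formula, the mean number of errors on the regular pieces of this side is

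$$
\int_I\nu(d<R,\ \varphi_x\ne g)\,dx\ \ge\ \ell\Big[\inf_\varphi\nu(\varphi\ne g)-\nu(d\ge R)\Big].
$$

The regular pieces of different sides are distinct, so the four bounds add.

(b) Fix a rule $\varphi$ and $\varepsilon>0$. The descriptors $\sigma_t$ define nested finite partitions. They generate all measurable functions of the visible network and the piece, because every relatively open subset of $H$ is a countable union of closed dyadic squares.

Since $\nu$ is finite, there are $t_0$ and a table $f$ with $\nu(f(\sigma_{t_0})\ne\varphi)<\varepsilon$. Under the universal choice $t$ and $K$ tend to infinity, so $f$ is admissible in Lemma 2 for all large $w$. Moreover, $\theta\to0$ and

$$
S\ln K/\sqrt M=O(w^{-1/12}\ln\ln w).
$$

The upper limit of the bracket in (5) is therefore at most $\nu(\varphi\ne g)+\varepsilon$. Take the infimum over $\varphi$ and $\varepsilon$, add the four sides, and apply (a).

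(c) On each side, leaf removal errs on $\ell\,\nu(d<R,\ h\ne g)$ regular pieces on average, out of $\ell\,\nu(d<R)$. Letting $w\to\infty$ gives both limits. ∎

### C. Patterns formed by alternating divisions

Perna et al. [4] model hierarchical cracking by dividing every domain at each step, in alternating directions. In the unbounded version, there are nested tilings $\mathcal T_0,\mathcal T_1,\dots$ by axis-parallel rectangles, with $\mathcal T_0$ the finest. Each rectangle of $\mathcal T_{n+1}$ is divided into two rectangles of $\mathcal T_n$ by a crack of *rank* $n$. This crack is vertical for even $n$ and horizontal for odd $n$. Every crack ends on two others, and all junctions are of T type. The positions of the cracks are otherwise arbitrary.

A crack of rank $n\ge1$ has exactly two children of rank $n-1$, and all its other children have lower rank. Its generation therefore equals its rank. Let $\beta(c)$ be the distance between its junctions with these two children.

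**Theorem 3.** For every stationary alternating pattern satisfying (2),

$$
\kappa_*=0,\qquad \kappa_0=\big\langle(|c|-\beta(c))\,\mathbf 1_{g\ge1}\big\rangle>0. \tag{6}
$$

Thus the error of our algorithm is $o(1/w)$, while that of leaf removal is of order $1/w$.

*Proof.* Let a visible crack of rank $n$ be parallel to the frame of $H$. The rectangle of $\mathcal T_n$ on its inner side is wholly visible and contains a chain of descendants of ranks $n-1,\dots,0$. Hence $h=g$.

Let $c$ be perpendicular to the frame and have rank $n\ge1$. If one of its two children of rank $n-1$ is visible, then $h=g$ by the previous paragraph. If neither is visible, then $h<g$. The second case occurs exactly when the frame passes between the inner end of $c$ and the nearer of the two junctions. Over the two relevant orientations of $H$, these frame positions have total length $|c|-\beta(c)$. This gives $\kappa_0$.

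It remains to find an error-free rule for a perpendicular crack $c$. Its inner end lies on a crack $c'$ that is parallel to the frame, so $c'$ and all junctions on it are visible. Let $c'$ have rank $n'$. On the side facing $c$, it carries the ends of one crack of rank $n'-1$, two of rank $n'-3$, four of rank $n'-5$, and so on. Each rank places one end in every interval left by the higher ranks.

Consequently, if $c$ has the $i$th end along this side, its rank is $2v(i)$ when it is vertical and $2v(i)+1$ when it is horizontal. Here $2^{v(i)}$ is the largest power of 2 dividing $i$. The index $i$ is visible, so $\kappa_*=0$. ∎

For an example, take the dyadic subdivision of the plane down to unit squares. Make it stationary by a uniform shift and uniformly random groupings of intervals into pairs at every scale. Displace each crack perpendicularly by an independent amount, uniform in $(-1/4,1/4)$, and let its ends follow its parents.

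Cracks of rank $n$ have density $2^{-n-1}$ and $m=O(2^{n/2})$, so $\gamma=1$ and (2) holds. The crack length per unit area is 2, of which $1/2$ has rank 0, and the mean of $\beta$ is $1/6$. There are three edges per crack, so the mean edge length is $\langle l\rangle=2/3$. Hence $\kappa_0=\tfrac32-\tfrac1{12}=\tfrac{17}{8}\langle l\rangle$.

### D. The Mondrian tessellation

In the Mondrian tessellation [14,17], the STIT model with axis-parallel cracks, divisions occur at random times. A cell of width $a$ and height $b$ is cut vertically at rate $a$ and horizontally at rate $b$. The position of the cut is uniform, cells evolve independently, and the process runs from time 0 to time 1.

At time $s$, the cells have density $s^2$, and the sides of the typical cell are independent exponential variables of mean $1/s$ [15]. Hence $\gamma=\int_0^12s\,ds=1$, the crack length per unit area is 2, and $\langle l\rangle=2/3$.

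**Theorem 4.** For the Mondrian tessellation,

$$
0.62\,\langle l\rangle<6(16\ln2-10\ln3)\,\langle l\rangle\le\kappa_*<\kappa_0\le\kappa_{\rm e}=8\langle l\rangle. \tag{7}
$$

For every $w>0$, the certified fraction of pieces is at least $1-8\langle l\rangle/(w+3\langle l\rangle)$.

*Proof.* By symmetry, consider a horizontal frame $L$. Call a cell that meets $L$ a *column*. Its *lifetime* runs from the vertical cut that creates it to the vertical cut that splits it, or to time 1. Vertical cutting rates depend only on widths, and horizontal rates only on heights. This gives two facts.

- The vertical cuts of columns, with their birth times, form a Poisson process $\Pi$ of unit intensity on $L\times(0,1)$.
- Given $\Pi$, the visible and hidden sides evolve independently. On either side, a column of depth $y$ is cut horizontally at rate $y$, and a vertical cut passes the depth to both new columns. The depth of a given column at time $s$ is exponential with mean $1/s$.

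Thus visible horizontal cracks born in a column at time $s$, with length $a$ and depth $y$, have the density

$$
s^2e^{-s(a+y)}\,da\,dy\,ds \tag{8}
$$

per unit length of $L$.

*Exposed pieces.* A family lies in the cell divided by its crack, so only cracks born in columns can be exposed. The vertical ones cross $L$ and have density 1.

A horizontal one is exposed exactly when the first cut of the rectangle between it and $L$ is vertical and occurs before time 1. If that cut is horizontal, it shields the family from $L$. Under (8), $a/(a+y)$ is uniform and independent of $a+y$. Therefore

$$
|\nu|=1+\int_0^1\mathbb E\Big[\frac a{a+y}\big(1-e^{-(a+y)(1-s)}\big)\Big]ds=1+\int_0^1\frac{1-s^2}2\,ds=\frac43 .
$$

This gives $\kappa_{\rm e}=16/3=8\langle l\rangle$.

In a finite window, there are on average at most $4w$ cut pieces. An uncut exposed crack is parallel to a side that its family meets, and it is anchored on that side. There are on average at most $4w/3$ such cracks. The mean number of pieces is $w^2+2w$, so the exposed fraction is at most $16/[3(w+2)]$, as claimed.

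*Lower bound.* Reveal $\Pi$ and the whole history of the visible side, which can only help a rule. Consider a vertical crack that crosses $L$ and is born at time $s$. Given its extent $y$ on one side of $L$, children arrive on that part at rate $2y$. It therefore has no child there with probability

$$
r=\mathbb E\,e^{-2y(1-s)}=\frac s{2-s}.
$$

With probability $r$ it has no visible child. Given this and everything revealed, $g=0$ with probability $r$. Any label is then wrong with probability at least $\min(r,1-r)$. Since $ds=2\,dr/(1+r)^2$,

$$
\inf_\varphi\nu(\varphi\ne g)\ge\int_0^1\frac{2r\min(r,1-r)}{(1+r)^2}\,dr=16\ln2-10\ln3 .
$$

The four sides contribute the factor $4=6\langle l\rangle$.

*Strict inequality.* Let $E$ be the following visible property of a horizontal crack $c$. Its length $a$ is less than $a_0$. It has no child on the side away from $L$. It has exactly $k$ children on the side facing $L$, all of which reach $L$ and have no visible child. On $E$ we have $h=1\le g$. It suffices to find $k$ and $a_0$ with

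$$
\nu(E,\ g\le2)>2\,\nu(E,\ g=1), \tag{9}
$$

because replacing the label 1 by 2 on $E$ then strictly reduces the error.

Let $\tau_1,\dots,\tau_k$ be the birth times of the children from left to right. Put

$$
\tau=\min_i\tau_i,\quad u_i=1-\tau_i,\quad U=\sum_i u_i,\quad T=u_1+u_k+\sum_{i<k}\min(u_i,u_{i+1}).
$$

After the birth of $c$ at time $s$, the columns within its span have total lifetime $1-s+U$. The $k+1$ *final* columns, those present at time 1, have total lifetime $T$.

To obtain the density of $E$, multiply (8) by three factors:

- $e^{-a(1-s)}$, for no child on the far side;
- $e^{-a(1-s)}(a^k/k!)\prod_i d\tau_i$, for exactly $k$ vertical cuts;
- $e^{-y(1-s+U)}$, for no horizontal cut between $c$ and $L$.

Integration over $y>0$ and $0<s<\tau$ gives

$$
[1+O(a)]\,\frac{a^k}{3\,k!}\,\frac{\tau^3}{1+U}\,da\prod_i d\tau_i . \tag{10}
$$

Let $Y$ be the hidden depth of the column at time $\tau$. It is exponential with mean $1/\tau$. After time $\tau$, every column in the span of $c$ borders a child of $c$, and these columns have total lifetime $1-\tau+U$. Hence $g=1$ exactly when none of them is cut on the hidden side, and

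$$
\Pr(g=1\mid a,\tau_1,\dots,\tau_k)=\mathbb E\,e^{-Y(1-\tau+U)}=\frac\tau{1+U}.
$$

Similarly, with probability $\tau/(1+U-T)$, no column other than the final ones is cut on the hidden side after time $\tau$. Suppose this happens and that no cell detached from a final column is cut vertically. Then all hidden children of the $k$ vertical cracks are leaves, so $g\le2$.

Until the first such vertical cut, detached cells appear at rate $Y$ in each final column, and each is cut vertically at a rate equal to its width. The probability of such a cut is thus at most $aY$. Averaging over $Y$,

$$
\Pr(g\le2\mid a,\tau_1,\dots,\tau_k)\ge\frac\tau{1+U-T}-\frac a\tau .
$$

By (10), the lower limit of $\nu(E,\ g\le2)/\nu(E,\ g=1)$ as $a_0\to0$ is at least

$$
\rho_k=\frac{\mathbb E\big[\tau^4(1+U)^{-1}(1+U-T)^{-1}\big]}{\mathbb E\big[\tau^4(1+U)^{-2}\big]},
$$

where the $\tau_i$ are now independent and uniform on $(0,1)$.

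The variable $D=T-\tfrac35(1+U)$ has mean $k/30+1/15$. It changes by at most 2 when one $\tau_i$ is changed. The bounded differences inequality [18] gives $\Pr(D<0)\le e^{-k/1800}$.

When $D\ge0$, we have $(1+U)/(1+U-T)\ge5/2$. Also $\tau^4(1+U)^{-2}\le1$, and the denominator of $\rho_k$ is at least $(1+k)^{-2}\,\mathbb E\tau^4=(1+k)^{-2}\binom{k+4}4^{-1}$. Therefore

$$
\rho_k\ge\frac52\Big[1-(1+k)^2\binom{k+4}4e^{-k/1800}\Big],
$$

which exceeds 2 for large $k$. Fixing such a $k$ and a small enough $a_0$ proves (9), and hence $\kappa_*<\kappa_0$. ∎

## IV. CONCLUSION

The cracks in an image fall into two groups. For certified cracks, the image determines the generation exactly, with or without loops and stars. For all others it does not, but the interior of the image supplies examples from which their generations can be estimated. Under condition (2), the resulting classifier has the smallest possible leading error, $\kappa_*/w$.

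In particular, it is asymptotically never worse than the leaf removal of Ref. [6]. It is better by an unbounded factor for alternating patterns, and strictly better for the Mondrian tessellation. In the latter model, no method can make the error decay faster than $1/w$.

The optimality is asymptotic. The universal descriptor learns very slowly, and a short, physically motivated one should be preferred in practice; Eqs. (4) and (5) apply to any such choice. We claim no gain in $q$ for windows as small as $3\langle l\rangle$, where there is no room for virtual frames, although certification still applies there. For the Mondrian tessellation, the proof establishes the sign of the gain but not a useful size. Estimated labels are drawn individually and need not respect every child→parent relation. Finally, networks that violate (2), such as those in which loops merge into an unbounded class, are not covered.

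## References

[1] S. Bohn, L. Pauchard, and Y. Couder, Phys. Rev. E **71**, 046214 (2005).

[2] E. S. Cama, M. Pasini, U. Giovanella, and F. Galeotti, Coatings **15**, 189 (2025).

[3] Yu. Yu. Tarasevich, A. V. Eserkepov, and A. S. Burmistrov, arXiv:2603.24171 (2026).

[4] A. Perna, P. Kuntz, and S. Douady, Phys. Rev. E **83**, 066106 (2011).

[5] A. Kumar and G. U. Kulkarni, Langmuir **37**, 13141 (2021).

[6] Yu. Yu. Tarasevich, A. S. Burmistrov, and A. V. Eserkepov, arXiv:2606.03473 (2026).

[7] A. B. Kahn, Commun. ACM **5**, 558 (1962).

[8] B. D. Ripley, *Statistical Inference for Spatial Processes* (Cambridge University Press, 1988).

[9] M. N. M. van Lieshout and A. J. Baddeley, in *Spatial Cluster Modelling* (Chapman & Hall/CRC, 2002), Chap. 4.

[10] G. Morvai, S. Yakowitz, and P. Algoet, IEEE Trans. Inf. Theory **43**, 483 (1997).

[11] L. Györfi, G. Lugosi, and G. Morvai, IEEE Trans. Inf. Theory **45**, 2642 (1999).

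[12] N. Cesa-Bianchi, Y. Mansour, and G. Stoltz, Mach. Learn. **66**, 321 (2007).

[13] R. Tarjan, SIAM J. Comput. **1**, 146 (1972).

[14] W. Nagel and V. Weiss, Adv. Appl. Probab. **37**, 859 (2005).

[15] T. Schreiber and C. Thäle, Bernoulli **19**, 1637 (2013), Theorem 1 and Corollary 1.

[16] R. Schneider and W. Weil, *Stochastic and Integral Geometry* (Springer, 2008).

[17] D. M. Roy and Y. W. Teh, in *Advances in Neural Information Processing Systems 21* (2009).

[18] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.
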